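\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Df}{Definition}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}
\newtheorem{Qn}{Question}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
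\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\bcube}{{\overline{\square}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\dv}{div}

\title{Motives with modulus and topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in $S^1$-stable motivic homotopy theory with modulus, the pair $(\P^1,2\infty)$ is the Eilenberg--Mac Lane spectrum of the structure sheaf, and that its smash product with $\P^\infty_+$ is topological Hochschild homology. We also show that the wild part of every projective modulus pair is built from Tate twists of the structure sheaf, endowed with rescaled pole order filtrations. The base may be any field or $\Z$, and no prime is inverted.
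\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper computes what is gained when a modulus is added to motivic homotopy theory. Kahn, Miyazaki, Saito and Yamazaki introduced motives with modulus \cite{KMSY1,KMSY3} in order to reach invariants which $\A^1$-invariance destroys. Their guiding example is the additive Chow group, for which the basic computation is the following \cite{BE,Ru}.

\begin{theorem}[Bloch--Esnault, R\"ulling]\label{tBE}
For a field $k$ of characteristic $\ne2$ and $n\ge0$, one has $\mathrm{CH}^{n+1}(\A^1_k|2[0],n)\simeq\Omega^n_{k/\Z}$.
\end{theorem}

Thus a line with a double point as modulus produces differential forms on the level of zero-cycles. We shall see that, on the level of homotopy types, it produces topological Hochschild homology.

Fix a normal noetherian ring $R$ of finite Krull dimension. We work in the homotopical version of the theory of \cite{KMSY1}, due to Koizumi, Miyazaki and Saito \cite{KMS}. A \emph{pair} $\sX=(X,D)$ consists of a smooth separated $R$-scheme $X$ of finite type and a divisor $D=\sum r_iD_i$, $r_i\in\Q_{>0}$, with relative simple normal crossings support. Its \emph{interior} is $X^\circ=X-|D|$. A morphism $(X,D)\to(X',D')$ is a morphism $f:X\to X'$ which preserves the interiors and satisfies $D\ge f^*D'$. The tensor product of two pairs is the product of the schemes with the sum of the divisors. Put $\bcube=(\P^1,\infty)$.

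\begin{Df}
A \emph{theory} is a presheaf of spectra on pairs which satisfies Nisnevich descent and inverts
\begin{itemize}
\item the projections $\sX\otimes\bcube\to\sX$;
\item the blow-ups $(\Bl_ZX,\pi^*D)\to(X,D)$, where $Z\subset|D|$ is smooth and has normal crossings with $D$.
\end{itemize}
We write $\sC$ for the $\infty$-category of theories; it is $\mathrm{mSH}_{S^1}(R)$ in \cite{KMS}. The \emph{motive} $M(\sX)\in\sC$ corepresents evaluation at $\sX$. Its \emph{wild part} is
\[W(X,D)=\fib\bigl(M(X,D)\to M(X,D^t)\bigr),\qquad D^t=\sum\min(r_i,1)D_i.\]
\end{Df}

Let $N_r$ be the reduced motive of $(\P^1,r\infty)$. For $r>1$, put
\begin{align*}
\bO_r(X,D)&=R\Gamma\bigl(X,\sO(\lfloor D/r\rfloor)\bigr),\\
\mathbf{THH}_r(X,D)&=R\Gamma\bigl(X,\THH^{\log}_{(X,|D|)}\otimes_{\sO}\sO(\lfloor D/r\rfloor)\bigr),
\end{align*}
where $\THH^{\log}$ is the sheaf given by Rognes' logarithmic topological Hochschild homology \cite{Ro}. We shall check that both are theories. Here is our main result.

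\begin{theorem}\label{tTHH}
For $1<r\le2$ there are equivalences in $\sC$:
\begin{enumerate}
\item $N_r\simeq\bO_r$;
\item $N_r\otimes M(\P^\infty)\simeq\mathbf{THH}_r$.
\end{enumerate}
In particular, for every smooth $R$-scheme $X$,
\[\map(M(X),N_2)\simeq R\Gamma(X,\sO),\qquad \map(M(X),N_2\otimes M(\P^\infty))\simeq\THH(X).\]
\end{theorem}

\begin{Rk}
The objects $N_2$ and $N_2\otimes M(\P^\infty)$ are suspension spectra. No transfers have been added, and neither $\P^1$ nor a Bott element has been inverted. Nevertheless Theorem \ref{tTHH} gives all their homotopy groups. By B\"okstedt's computations, those of $(\P^1,2\infty)\wedge\P^\infty_+$ are $\mathbb F_p$ in each even degree $\ge0$ when $R=\mathbb F_p$. When $R=\Z$ they are $\Z$ in degree $0$ and $\Z/n$ in degree $2n-1$. All the others vanish.
\end{Rk}

The appearance of an Eilenberg--Mac Lane spectrum is explained by the next theorem: a modulus bounds the degree of a polynomial functor. Let $H_\infty\subset\P^n$ be the hyperplane at infinity.

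\begin{theorem}\label{tpoly}
For $r>0$, the reduced motive of $(\P^n,rH_\infty)$ is the value at $R^n$ of a functor $F_r$ from finite free $R$-modules to $\sC$. The $n$-th cross effect of $F_r$ vanishes for all $n\ge r$.
\end{theorem}

The motives just described account for the wild part of all projective pairs. Write $(q)$ for the $q$-th Tate twist.

\begin{theorem}\label{tgen}\
\begin{enumerate}
\item If $X$ is projective over $R$, then $W(X,D)$ lies in the thick subcategory $\sT$ generated by the $N_r(q)$, for $r>1$ and $q\ge0$.
\item The localising subcategory generated by $\sT$ is also generated by the $\bO_r(q)$, for $r>1$ and $q\ge0$.
\end{enumerate}
\end{theorem}

Hence a theory is independent of the multiplicities on all projective pairs as soon as it kills the twisted lines $N_r(q)$ over the base. Moreover, wild ramification can only be seen with $R$-linear coefficients:

\begin{Cor}\label{ctame}
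Let $E$ be a theory such that $\map(HR,E(\sX))=0$ for all $\sX$, where $HR$ is the Eilenberg--Mac Lane spectrum. Then $E(X,D)$ is independent of the multiplicities of $D$, for every pair $(X,D)$. This applies to every theory with $K(n)$-local values, $n\ge1$.
\end{Cor}

Let us compare with earlier work. Koizumi and Miyazaki \cite{KoM} construct the de Rham--Witt complex from lines with rational modulus, on the level of sheaves with transfers. Hodge cohomology with modulus is known to be representable \cite{KeM,Ko,KMS}, and so is logarithmic $\THH$ \cite{BPO}. Theorem \ref{tTHH} identifies such representing objects with the motives of explicit spaces. Its second part is an additive analogue of Snaith's theorem, whose version without $\A^1$-invariance is due to Annala and Iwasa \cite{AI}. For motives with transfers over a field, Matsumoto proves independence of the multiplicities with $\Z[1/p]$-coefficients in characteristic $p$, and with finite coefficients in characteristic $0$ \cite{Ma1,Ma2}. Both kinds of coefficients satisfy the hypothesis of Corollary \ref{ctame}.

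The proof of Theorem \ref{tTHH} (2) rests on the Dundas--McCarthy theorem \cite{DM} and on a weight argument modelled on the weighted homotopy invariance of \cite{AHI}. The proof of Theorem \ref{tgen} adapts Vorst's idea \cite{Vo} of localising $NK$-groups by means of the operators $t\mapsto at$. For $K$-theory in characteristic $0$, a reduction of several variables to one is found in \cite{CHWW}.

We do not identify $N_r$ with a classical theory when $r>2$. R\"ulling's extension of Theorem \ref{tBE} to higher moduli suggests the following.

\begin{Qn}
After inverting $\P^1$, does $N_{n+1}\otimes\mathrm{KGL}$ represent big topological restriction homology, truncated to $\{1,\dots,n\}$?
\end{Qn}

\subsection*{Notation and conventions}
A smooth scheme is regarded as a pair with empty divisor. We write $h(\sX)$ for a representable presheaf of sets and $L$ for the localisation from presheaves of spectra to $\sC$. A map inverted by $L$ is a \emph{motivic equivalence}. The functor $L$ is symmetric monoidal for Day convolution, and the $M(\sX)$ are compact generators of $\sC$. For a presheaf of spaces $F$ we put $M(F)=L\Sigma^\infty_+F$, and $\Mt(F)=L\Sigma^\infty F$ if $F$ is pointed. The twist $(1)$ is the tensor product with $\Mt(\P^1,0+\infty)$. A presheaf given only on affine pairs is replaced by its Zariski sheafification. Equivalences of Zariski or Nisnevich sheaves can be checked on stalks, by our hypothesis on $R$.

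We use three facts from \cite{KMS}, for a smooth $Z\subset X$ transversal to the strata of $D$.
\begin{itemize}
\item \emph{Blow-up excision}: $M$ takes the blow-up square of $Z$ to a cocartesian square.
\item \emph{Tame Hasse--Arf theorem}: if $Z$ is a divisor, $M(X,D+\epsilon Z)$ is independent of $\epsilon\in(0,1]$.
\item Zariski locally, $(X,D)$ and $(Z,D|_Z)\otimes\A^c$ have a common \'etale neighbourhood of $Z$.
\end{itemize}

\section{Toric pairs}

\subsection{Modifications}\label{smod}
A \emph{PL function} is continuous, positively homogeneous, and piecewise linear with rational coefficients. Let $\Sigma$ be a smooth fan in $\R^n$ and $\phi\ge0$ a PL function on $|\Sigma|$ which is linear on each cone. The associated \emph{toric pair} has divisor $\sum\phi(\rho)D_\rho$, where $\rho$ runs over the primitive generators of the rays. Our sign convention is that the $i$-th coordinate has a \emph{pole} of order $\rho_i$ along $D_\rho$. Thus $(\P^1,r\infty)$ corresponds to $rv^+$, where $v^+=\max(v,0)$. The interior is given by the subfan $\Sigma_0$ on which $\phi=0$. A \emph{modification} is a smooth subdivision of $\Sigma$ which does not subdivide $\Sigma_0$.

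\begin{lemma}\label{lmod}
The functor $M$ inverts modifications.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be a modification of $\Sigma$, and let $X'\to X$ be the corresponding morphism of varieties over $\Q$. By \cite{RG}, it is dominated by the blow-up of an ideal $I$ which is trivial on $X^\circ$. Let $J$ be the sum of the translates of $I$ under the torus. Functorial principalisation of $J$ \cite{BM} is a sequence of blow-ups of orbit closures in the boundary. It gives a fan $\Sigma''$ such that $M$ inverts $\Sigma''\to\Sigma$. At each point of the resulting variety, the invertible ideal generated by $J$ is generated by one translate of $I$. Hence $\Sigma''$ refines $\Sigma'$. Apply the same argument to $\Sigma''\to\Sigma'$ and use the two-out-of-six property.
\end{proof}

We may therefore write $M(\phi)$, the support and the interior being understood. Let $f$ be a map of lattices with $f|\Sigma|\subset|\Sigma'|$ and $\phi\ge\phi'\circ f$, which sends each cone of $\Sigma_0$ into a cone of $\Sigma'$. Then $f$ is a morphism of pairs after a modification of the source. So modifications admit a calculus of right fractions, and by \S\ref{sfrac} the motive $M(\phi)$ is functorial for all such $f$.

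\subsection{Homotopies and Mayer--Vietoris}

\begin{lemma}\label{lhom}
Let $\psi$ on $C\subset\R^{n-1}$ and $\phi$ on $C\times\R$ define toric pairs $\sY$ and $\sX$, with $X^\circ=Y^\circ\times\A^1$. Suppose that each function $t\mapsto\phi(v,t)$ is nondecreasing, $1$-Lipschitz, and equal to $\psi(v)$ for $t\ll0$. Then $M(\phi)\to M(\psi)$ is an equivalence. The same holds after base change along a smooth morphism to $Y$.
\end{lemma}

\begin{proof}
We may assume that the projection $p:\sX\to\sY$ is a morphism. Let $i:\sZ\to\sX$ be the divisor of the ray $(0,-1)$, with the induced modulus. Then $pi$ is a modification. We have
\[\phi(v,t+u)\le\phi(v,t)+u^+.\]
So multiplying the last coordinate by the coordinate of $\bcube$ defines a morphism $m:\sH\to\sX$ on a modification $\sH$ of $\sX\otimes\bcube$.

The sections $0$ and $1$ of $\sX\otimes\bcube$ lift to $\sH$ on modifications of $\sX$; for the section $0$, take the corresponding toric divisor of $\sH$. By cube invariance and Lemma \ref{lmod}, they induce the same map $M(\sX)\to M(\sH)$. After composition with $m$, one of them factors through $M(i)$ and the other is the identity. Thus $M(i)$ is both a split epimorphism and a split monomorphism.

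All these constructions take place over $Y$, and the blow-ups used in Lemma \ref{lmod} commute with smooth base change. This gives the last assertion.
\end{proof}

In particular $N_r=0$ for $r\le1$.

\begin{lemma}\label{lhalf}
Let $\phi\ge\phi'$ be PL functions on $\R^{n-1}\times\R$, positive away from $0$. Suppose that they agree for $t\le0$, and that both are nondecreasing and $1$-Lipschitz in $t$ for $t\ge0$. Then $M(\phi)\simeq M(\phi')$.
\end{lemma}

\begin{proof}
By Zariski descent, the cofibre depends only on the part of the fan where $t\ge0$. So we may replace both functions by $\phi(v,0)$ for $t\le0$. Then Lemma \ref{lhom} applies to both.
\end{proof}

\begin{lemma}\label{lMV}
Suppose that $\phi$, $\phi'$ and $\max(\phi,\phi')$ are linear on the cones of one fan. Then there is a cofibre sequence
\[M(\max(\phi,\phi'))\to M(\phi)\oplus M(\phi')\to M(\min(\phi,\phi')).\]
\end{lemma}

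\begin{proof}
On each cone one of $\phi,\phi'$ dominates the other, so the assertion is trivial on each affine toric chart. Conclude by Zariski descent.
\end{proof}

\section{Polynomial functors}

\subsection{Functions with bounded poles}
Consider the presheaf of $\sO$-modules
\[G_r(X,D)=\Gamma(X,\sO(\lfloor D/r\rfloor))\subset\sO(X^\circ).\]

\begin{prop}\label{pG}
The inclusion $h(\P^n,rH_\infty)\to G_r^n$ induces an equivalence on motives.
\end{prop}

\begin{proof}
Let $\Theta_k(X,D)$ be the set of tuples $(C_0,\dots,C_k,v)$, where
\[0\le C_0\le\dots\le C_k\le D/r\]
are integral divisors and $v\in\Gamma(X,\sO(C_0))^n$. This is a simplicial presheaf over $G_r^n$. Its fibre over $v$ is the nerve of an ordered set with largest element $\lfloor D/r\rfloor$. Hence $|\Theta_\bullet|\simeq G_r^n$, and it suffices to treat the pull-back of our inclusion to each $\Theta_k$.

Let $\sU=(\A^n\times\A^{k+1},r\dv(x_0\cdots x_k))$, with coordinates $(a,x_0,\dots,x_k)$. The formulas $C_i=\dv(x_0\cdots x_i)$ and $v=a/x_0$ make $h(\sU)$ a Zariski $\Gm^{k+1}$-torsor over $\Theta_k$. The rational map $(x_0:a)$ is a morphism precisely when the ideal $(x_0,a)$ is invertible. So the pull-back of our inclusion to $h(\sU)$ is represented by the blow-up of $\sU$ along $\{x_0=a=0\}$, which $M$ inverts. The same holds for all the terms $\sU\otimes\Gm^{j}$ of the \v Cech nerve of the torsor.
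\end{proof}

\subsection{Proof of Theorem \ref{tpoly}}\label{spoly}
Put $F_r(V)=\Mt(V\otimes_RG_r)$. The first assertion is Proposition \ref{pG}. Any value of the $n$-th cross effect of $F_r$ is a sum of objects $\Mt(G_r^{\wedge m})$ with $m\ge n$. So we must show that $\Mt(G_r^{\wedge n})=0$ for $n\ge r$.

Consider PL functions $\phi$ on $\R^n$ which depend only on $(v_1^+,\dots,v_n^+)$, are nondecreasing in each variable, and vanish exactly on the negative orthant. They define toric pairs with interior $\A^n$. For $I\subset\{1,\dots,n\}$, let $\phi_I$ be the restriction of $\phi$ to $\R^I$. Let $\cro(\phi)$ be the total fibre of the cube $I\mapsto M(\phi_I)$ given by the projections. Lemma \ref{lhom} shows:
\begin{equation}\label{elip}
\cro(\phi)=0\quad\text{if $\phi$ is $1$-Lipschitz in one of the variables.}
\end{equation}
Put $\mu=\max_iv_i^+$. For $k\le n$ with $k<r$, put
\[\phi^{k}=v_1^++\dots+v_k^++(r-k)\mu.\]
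By Proposition \ref{pG}, $\Mt(G_r^{\wedge n})\simeq\cro(\phi^0)$.

\begin{lemma}\label{lstep}
If $k<n$ and $k+1<r$, then $\cro(\phi^k)\simeq\cro(\phi^{k+1})$.
\end{lemma}

\begin{proof}
Put $s=r-k-1$, $\mu'=\max(0,v_i:i\ne k+1)$ and
\[\psi=v_1^++\dots+v_k^++\mu+s\mu'.\]
Distinguishing the cases $\mu=\mu'$ and $\mu=v_{k+1}^+$, we find
\[\max(\psi,\phi^{k+1})=\phi^k,\qquad\min(\psi,\phi^{k+1})=v_1^++\dots+v_{k+1}^++s\mu'.\]
Both $\psi$ and this minimum are $1$-Lipschitz in $v_{k+1}$. Apply Lemma \ref{lMV} and \eqref{elip}.
\end{proof}

If $n\ge r$, we can go up to $k=\lceil r\rceil-1<n$. Then $\phi^k$ is $1$-Lipschitz in $v_{k+1}$, so $\cro(\phi^0)\simeq\cro(\phi^k)=0$.\qed

\subsection{Proof of Theorem \ref{tTHH} (1)}\label{sEM}
The next lemma is a variant of results of \cite{KeM,Ko}.

\begin{lemma}\label{lhodge}
For $r>1$, $i\ge0$ and any $R$-module $B$, the presheaf
\[(X,D)\mapsto R\Gamma\bigl(X,\Omega^i_{X/R}(\log|D|)(\lfloor D/r\rfloor)\otimes_RB\bigr)\]
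is a theory.
\end{lemma}

\begin{proof}
By flatness we may take $B=R$. Descent is clear. Cube invariance follows from $\lfloor1/r\rfloor=0$ and $\Omega^1_{\P^1}(\log\infty)=\sO(-1)$.

For blow-ups, \'etale localisation and the K\"unneth formula reduce us to the blow-up $\pi$ of the origin of $\A^c$, with $|D|$ the union of $k\ge1$ coordinate hyperplanes. If $e$ is the exceptional divisor, then $\lfloor\pi^*D/r\rfloor=\pi^*\lfloor D/r\rfloor+je$ with $0\le j<k$. We claim that
\[\Omega^i(\log|D|)\simeq R\pi_*\bigl(\Omega^i(\log|\pi^*D|)(je)\bigr)\qquad(0\le j<k).\]
If $k=c$, the logarithmic forms upstairs are pulled back, and $R\pi_*\sO(je)=\sO$. The general case follows by induction on $c-k$, from the residue sequences along one more coordinate hyperplane and along its strict transform.
\end{proof}

In particular $\bO_r$ is a theory. Since it is the sheafification of the presheaf of Eilenberg--Mac Lane spectra $HG_r$, we get
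\begin{equation}\label{eO}
\bO_r\simeq L(HG_r)\simeq\varinjlim_k\Sigma^{-k}|F_r(B^kR)|,
\end{equation}
where $B^kR$ is the $k$-fold bar construction, a multisimplicial finite free module. If $r\le2$, then $F_r$ is additive by Theorem \ref{tpoly}. So all the transition maps in \eqref{eO} are equivalences, and $N_r=F_r(R)\simeq\bO_r$.\qed

\section{Topological Hochschild homology}

\subsection{Neutral presheaves}
Presheaves of spectra carry the Day convolution $\otimes$ and the objectwise smash product $\wedge$. The projections of $\sX\otimes\sY$ define a natural map $Q\otimes F\to Q\wedge F$. Call $F$ \emph{neutral} if this map is a motivic equivalence for all $Q$.

Neutral presheaves are stable under colimits, smash products and Zariski local equivalences. On them, $L$ takes $\wedge$ to $\otimes$. Smashing with a neutral presheaf preserves motivic equivalences. A motivic equivalence between neutral presheaves remains one after smashing with any presheaf. If $Y$ is a smooth scheme, then $\Sigma_+^\infty h(Y)$ is neutral, because $\sX\otimes Y$ is a categorical product.

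Consider the presheaf of monoids
\[\sM(X,D)=\sO(X)\cap\sO(X^\circ)^\times,\qquad\sM=\varinjlim_{\epsilon\to0}h(\A^1,\epsilon[0]).\]

\begin{lemma}\label{lneutral}
The presheaf $\Sigma^\infty_+\sM$ is neutral.
\end{lemma}

\begin{proof}
Using the standard cover of $\P^1$, we reduce to showing that $(\P^1,\epsilon\infty)$ is neutral for $\epsilon\le1$. Its motive is $\one$. So we must show that
\[h(\sX)\times h(\P^1,\epsilon\infty)\to h(\sX)\]
induces an equivalence on motives. This is local on $X$. We may thus assume that $\sX$ is pulled back, along a smooth morphism $X\to\A^k$, from the toric pair given by a linear function $\psi$ on $\R^k_{\ge0}$.

Let $\sZ$ be the pull-back to $X$ of the toric pair given by $\max(\psi(v),\epsilon t)$ on $\R_{\ge0}^k\times\R$. We choose the fan so that the half $t\le0$ is not subdivided. Lemma \ref{lhom} gives $M(\sZ)\simeq M(\sX)$.

The map $h(\sZ)\to h(\sX)\times h(\P^1,\epsilon\infty)$ is injective. The scheme $Z$ is dominated by the normalised blow-up of an ideal generated by monomials in the boundary equations of $X\times\P^1$. Hence a section of the target over a pair $\sY$ lifts to the scheme $Z$ after a monomial blow-up of $\sY$ (\S\ref{sfrac}). The lift is a morphism of pairs, since the modulus of its source dominates both pulled-back moduli, and therefore their maximum. We conclude by Lemma \ref{lfrac}.
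\end{proof}

\subsection{Logarithmic $\THH$ as a localisation}
Multiplication makes
\[\mathsf A=M(\A^1),\qquad\mathsf G=M(\Gm),\qquad\mathsf M=M(\sM)\]
commutative algebras in $\sC$. The point $0$ defines an idempotent $[0]$ of $\mathsf A$. It gives a decomposition $\mathsf A=\one\times\tilde{\mathsf A}$, with $[0]=0$ in $\tilde{\mathsf A}$.

Write $\bS[-]=\Sigma^\infty_+$. On affine pairs, put
\[T_r=\THH(\sO)\otimes_\sO G_r,\qquad T_r^{\log}=T_r\wedge_{\bS[B^{\rm cy}\sM]}\bS[\sM\times B\sM].\]
These products are formed objectwise, and $B^{\rm cy}\sM\to\sM\times B\sM\simeq\sM\times B\sM^{\rm gp}$ is the repletion map of \cite{Ro}. By definition, $\mathbf{THH}_r$ is the Zariski sheafification of $T_r^{\log}$.

\begin{prop}\label{plog}
For $r>1$, the presheaf $\mathbf{THH}_r$ is a theory, and $LT_r\simeq\mathbf{THH}_r$.
\end{prop}

\begin{proof}
By logification invariance \cite[Theorem 4.24]{RSS}, we may compute $\THH^{\log}$ locally from a chart. It is therefore a connective quasi-coherent sheaf, compatible with \'etale base change. The homotopy sheaves of $\THH^{\log}\otimes_{\THH(R)}R$ are the $\Omega^i_{X/R}(\log|D|)$, by \cite{BLPO}. Using the Postnikov towers of $\THH(R)$ and of this sheaf, we express $\mathbf{THH}_r$ by limits and extensions of shifts of the theories of Lemma \ref{lhodge}, with $B=\pi_j\THH(R)$. So it is a theory.

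The map $T_r\to T_r^{\log}$ is the realisation of a map of bar constructions. Hence it suffices to show that
\[\bS[B^{\rm cy}\sM]\to\bS[\sM\times B\sM]\]
is a motivic equivalence after smashing with any presheaf. Both sides are neutral by Lemma \ref{lneutral}. So we only have to show that the induced map of commutative algebras
\begin{equation}\label{erep}
\mathsf M\otimes_{\mathsf M\otimes\mathsf M}\mathsf M\to\mathsf M\otimes(\one\otimes_{\mathsf M}\one)
\end{equation}
is an equivalence. The corresponding map for $\mathsf G$ is one, because $\Gm$ is an abelian group.

Now $(\P^1,\epsilon[0])$ has motive $\one$. It is covered by $(\A^1,\epsilon[0])$ and by the affine line with the inverse coordinate. Therefore
\[\mathsf G\simeq\mathsf M\times_\one\mathsf A\simeq\mathsf M\times\tilde{\mathsf A}\]
as commutative algebras. Thus $\mathsf M$ is obtained from $\mathsf G$ by inverting an idempotent. It follows that \eqref{erep} is the base change along $\mathsf G\to\mathsf M$ of the corresponding map for $\mathsf G$.
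\end{proof}

\subsection{Weights}

\begin{lemma}\label{lwt}\
\begin{enumerate}
\item Let $F$ be a presheaf of spectra on which the multiplicative monoid $\sO$ acts, with $0$ acting by a null map. Then $L(F_{h\Gm})=0$.
\item $M(\P^\infty)\simeq M(B\Gm)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(Compare \cite{AHI}.) (1) The object $LF$ is an $\tilde{\mathsf A}$-module, and $L(F_{h\Gm})$ is a module over $\tilde{\mathsf A}\otimes_{\mathsf G}\one$. The line bundle $\sO(1)$, with a section vanishing at $0$, defines a map $\bcube\to[\A^1/\Gm]$ which joins the points $0$ and $1$. So $[0]=1$ in the algebra $\mathsf A\otimes_{\mathsf G}\one=M([\A^1/\Gm])$. Its factor $\tilde{\mathsf A}\otimes_{\mathsf G}\one$ is therefore zero.

(2) The cofibre of $M(\A^n-0)\to M(\A^n)$ is the $n$-th tensor power of $M(\P^1)/M(\P^1-0)$. The transition maps for increasing $n$ are induced by the point $0$. They are null, since $0$ and $1$ are joined by $\bcube\to\P^1$. Thus $M(\A^\infty-0)\simeq M(\A^\infty)$. Take $\Gm$-orbits and apply (1) to the reduced suspension spectrum of $\A^\infty$.
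\end{proof}

\subsection{Proof of Theorem \ref{tTHH} (2)}
Let $1<r\le2$, and write $G=G_r$. Let $V=R^n$ with $n\ge1$, and let $\ell_0\subset V$ be the first coordinate line. The key step is the following.

\begin{prop}\label{prank}
The projector onto $\ell_0$ induces a motivic equivalence
\[HG\wedge B(\GL_1\times\GL_{n-1})_+\to H(\End(V)\otimes G)_{h\GL_n}.\]
\end{prop}

\begin{proof}
Let $\ell$ run over the sections of the presheaf $\P(V)$ of lines in $V$. Consider the square of presheaves
\[\begin{array}{ccc}
\bigoplus_\ell\Sigma^\infty(\ell\otimes G)&\longrightarrow&\Sigma^\infty(V\otimes G)\\
\downarrow&&\downarrow\\
\bigoplus_\ell H(\ell\otimes G)&\longrightarrow&H(V\otimes G).
\end{array}\]
The vertical maps are motivic equivalences by \S\ref{sEM}; for the left one, argue locally on $\P(V)$. In the same way, Proposition \ref{pG} identifies the localisation of the top map with
\[M(\Bl_0\P^n,rH_\infty)/M(\P(V))\to M(\P^n,rH_\infty)/M(0).\]
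This is an equivalence by blow-up excision. Hence the bottom map is a motivic equivalence.

The bottom map is $\GL_n$-equivariant, and taking homotopy orbits under a smooth group preserves motivic equivalences. Tensor it with $V^\vee$ and take orbits. If $\Pi$ is the stabiliser of $\ell_0$, we obtain a motivic equivalence
\[H(\Hom(V,\ell_0)\otimes G)_{h\Pi}\to H(\End(V)\otimes G)_{h\GL_n}.\]
Write $\Pi=U\rtimes(\GL_1\times\GL_{n-1})$ with $U=\Hom(V/\ell_0,\ell_0)$. There is an exact sequence of $\Pi$-modules
\[0\to U\to\Hom(V,\ell_0)\to R\to0,\]
which the projector splits over $\GL_1\times\GL_{n-1}$.

The factor $\GL_1$ acts on $U$ by scalars. So its actions on
\[H(U\otimes G)_{hU}=H(U\otimes G)\wedge BU_+\qquad\text{and}\qquad\Sigma^\infty BU\]
extend to the monoid $\sO$, with $0$ acting by a null map. Apply Lemma \ref{lwt} (1) to these two presheaves, and then take $\GL_{n-1}$-orbits. The first gives $L(H(U\otimes G)_{h\Pi})=0$. The second gives $M(B(\GL_1\times\GL_{n-1}))\simeq M(B\Pi)$. The proposition follows.
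\end{proof}

Put
\[\sB=\bigoplus_{n\ge0}\bS[B\GL_n],\qquad\sQ=\bigoplus_{n\ge1}\sQ_n,\qquad\sQ_n=H(\End(R^n)\otimes G)_{h\GL_n}.\]
Direct sum makes $\sB$ a presheaf of commutative ring spectra, and extension by zero makes $\sQ$ a $\sB$-module. By Lemma \ref{lDM}, $T_r$ is Zariski locally equivalent to $\sQ\wedge_\sB\bS$.

Proposition \ref{prank} says that the map of $\sB$-modules $\sQ_1\wedge\sB\to\sQ$ is a motivic equivalence. As $\sB$ is neutral, the bar construction shows that $\sQ_1\to\sQ\wedge_\sB\bS$ is one as well. Finally, $\sQ_1=HG\wedge(B\Gm)_+$. By Theorem \ref{tTHH} (1), Lemma \ref{lwt} (2) and Proposition \ref{plog}, we get
\[N_r\otimes M(\P^\infty)\simeq L\sQ_1\simeq LT_r\simeq\mathbf{THH}_r.\]
This completes the proof of Theorem \ref{tTHH}.\qed

\section{The wild part of a toric pair}

Let $\sT_s$ be the thick subcategory generated by the $N_r(q)$ with $r\le s$ and $q\ge0$.

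\subsection{Polytopes}
For a PL function $\phi\ge0$ on $\R^n$, put
\[M^{\log}(\phi)=\varinjlim_{\delta\to0}M(\max(\phi,\delta)),\qquad W^{\log}(\phi)=\fib\bigl(M^{\log}(\phi)\to M^{\log}(0)\bigr),\]
where $\delta$ runs over the PL functions which are positive away from $0$. Lemma \ref{lMV} holds for $W^{\log}$. If $\phi$ is itself positive away from $0$, then $W^{\log}(\phi)$ is the wild part of the corresponding pair, by the tame Hasse--Arf theorem.

If $\phi(v,t)=\phi'(v)$, then
\begin{equation}\label{esplit}
W^{\log}(\phi)\simeq W^{\log}(\phi')\oplus W^{\log}(\phi')(1).
\end{equation}
Indeed, take $\delta=\max(\delta'(v),\epsilon|t|)$ with $\epsilon\le1$, and put $\psi=\max(\phi',\delta')$. Two applications of Lemma \ref{lhalf} give
\[M(\max(\psi,\epsilon|t|))\simeq M(\psi+\epsilon|t|)\simeq M(\psi)\otimes M(\P^1,0+\infty).\]

For a rational convex polytope $P\ni0$, let $\phi_P(v)=\max_{m\in P}\langle m,v\rangle$.

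\begin{prop}\label{ppoly}
Suppose that $am\notin P$ for all $a>s$ and all nonzero $m\in\Z^n$. Then $W^{\log}(\phi_P)\in\sT_s$.
\end{prop}

\begin{proof}
We use induction on $n$. For $P=[-b,a]$, Zariski excision shows that $W^{\log}(\phi_P)$ is an extension of $N_a$ and $N_b$, where $N_0=0$.

Let $n\ge2$. Call a polytope $P'$ with $0\in P'\subset P$ \emph{good} if $W^{\log}(\phi_{P'})\in\sT_s$. Those of dimension $<n$ are good, by \eqref{esplit} and induction.

Let a rational hyperplane through $0$ cut $P'$ into $P_+$ and $P_-$, with intersection $P_0$. The maximum of $\phi_{P_+}$ and $\phi_{P_-}$ is $\phi_{P'}$. Their minimum is $\phi_{P_0}$, because every segment from $P_+$ to $P_-$ meets $P_0$. By Lemma \ref{lMV}, $P'$ is good if and only if $P_+$ and $P_-$ are good. It therefore suffices to cover $P$ by finitely many rational cones $\sigma$ such that each $P\cap\sigma$ is good: cut along the hyperplanes spanned by all their facets.

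We may assume $\dim P=n$. Start with the cones over the facets of $P$ which do not contain $0$. On such a cone, $P$ is given by $g\le1$ for a positive linear form $g$. Subdivide it into cones spanned by bases $m_1,\dots,m_n$ of $\Z^n$. Then subdivide each maximal cone repeatedly at $m_1+\dots+m_n$. After finitely many steps, each maximal cone $\sigma$ has a generator at which $g\ge1$. In the coordinates dual to its generators,
\[\phi_{P\cap\sigma}=\max(0,a_1v_1,\dots,a_nv_n)\quad\text{with }a_n\le1.\]
Lemma \ref{lhalf}, used with $\delta=\epsilon\max|v_i|$, shows that omitting $a_nv_n$ does not change $M^{\log}$. The resulting function belongs to a face of dimension $n-1$. So $P\cap\sigma$ is good.
\end{proof}

\begin{prop}\label{ptoric}
The wild part of a proper toric pair $(X,D)$ lies in $\sT$.
\end{prop}

\begin{proof}
Let $\phi$ be its function. We use induction on the number of rays on which $\phi$ vanishes.

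Suppose that there are none. Any PL function is a minimum of finitely many convex ones. In our case these are of the form $\phi_P$ with $0\in P$. So $W^{\log}(\phi)\in\sT$, by Proposition \ref{ppoly}, Lemma \ref{lMV} and induction on the number of terms.

Otherwise, let $Z$ be a toric prime divisor not contained in $|D|$. The star of its ray defines an open neighbourhood of $Z$. This is the total space of a line bundle $\nu$, and its modulus is pulled back from $Z$. Let $D'$ be the pull-back of $D|_Z$ to $\P(\nu\oplus\sO)$. By Zariski excision, the maps
\[M(X,D+Z)\to M(X,D)\]
and
\[M(\P(\nu\oplus\sO),D'+0+\infty)\to M(\P(\nu\oplus\sO),D'+\infty)\simeq M(Z,D|_Z)\]
have the same cofibre, compatibly with lowering $D$ to $D^t$. The induction hypothesis applies to their two sources and to $(Z,D|_Z)$.
\end{proof}

\subsection{Proof of Theorem \ref{tgen} (2)}
We have $M(\P^n,H_\infty)\simeq\one$ by Lemma \ref{lhom}. So for $r>1$, Proposition \ref{ptoric} gives $F_r(R^n)=W(\P^n,rH_\infty)\in\sT$. By \eqref{eO}, $\bO_r$ lies in the localising subcategory generated by $\sT$.

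Conversely, we show by induction on $\lceil r\rceil$ that $N_r$ is generated by the $\bO_s(q)$. For $r\le2$ this is Theorem \ref{tTHH} (1). For $r>2$, we claim that
\[\Mt(G_r^{\wedge n})\in\sT_{r-1}\qquad(n\ge2).\]
Granting this, $F_r$ is additive modulo the localising subcategory generated by $\sT_{r-1}$. By \eqref{eO}, the cofibre of $N_r\to\bO_r$ then lies in that subcategory, which completes the induction.

To prove the claim, take $\phi=\phi^2$ in the notation of \S\ref{spoly}. Lemma \ref{lstep} gives $\Mt(G_r^{\wedge n})\simeq\cro(\phi)$. Regard each $\phi_I$ as a function on $\R^n$. It is the function of a polytope contained in $[0,r-1]^n$, so $W^{\log}(\phi_I)\in\sT_{r-1}$ by Proposition \ref{ppoly}.

For small $\epsilon$, Lemma \ref{lhom} shows that $\cro(\phi)$ is the total fibre of the cube
\[I\mapsto M(\max(\phi_I,\epsilon\mu)).\]
Replacing $\mu$ by $\max|v_i|$ does not change this total fibre. Indeed, the two cubes agree on the charts given by cones in the positive orthant. On a cone in $\{v_i\le0\}$, both have identity maps in the $i$-th direction. Hence $\cro(\phi)$ is the total fibre of $I\mapsto W^{\log}(\phi_I)$, and the claim follows.\qed

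\section{The wild part of a projective pair}

\subsection{Reduction to line bundles}
For a line bundle $\sL$ on $X$, let $\pi:\P(\sL\oplus\sO)\to X$ be the completion of its total space. Put
\[N_r(\sX,\sL)=\fib\bigl(M(\P(\sL\oplus\sO),\pi^*D+r\infty)\to M(\sX)\bigr).\]
If $Z$ is a smooth divisor transversal to the strata of $D$, and $0<r\le r'$, put
\[C(\sX,Z)=\fib\bigl(M(X,D+r'Z)\to M(X,D+rZ)\bigr).\]

\begin{prop}\label{ppur}
Let $\sZ=(Z,D|_Z)$, and let $\nu$ be the normal bundle of $Z$. If $r'\le r+1$, then
\[C(\sX,Z)\simeq\fib\bigl(N_{r'}(\sZ,\nu^{-1})\to N_r(\sZ,\nu^{-1})\bigr).\]
\end{prop}

\begin{proof}
By Zariski excision, the right hand side is $C(\nu,Z)$, where $\nu$ carries the modulus pulled back from $Z$. We deform to the normal cone. Let $Y$ be the complement of the strict transform of $X\times0$ in $\Bl_{Z\times0}(X\times\P^1)$. Give it the pull-back of $D+(r+1)(X\times\infty)$ as modulus. It suffices to show that the fibres over $1$ and $0$ induce equivalences
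\[C(\sX,Z)\to C(\sY,Z\times\P^1)\leftarrow C(\nu,Z).\]
By Nisnevich descent and the local structure of $(X,D)$ along $Z$, we may assume that $X=\A^1$, $Z=0$ and $D=0$.

Let $s$ and $\tau$ be the coordinates on $X$ and $\P^1$, and put $s'=s/\tau$. Let $B$ be the blow-up of $\A^1_{s'}\times\P^1$ at $(0,\infty)$. Write $e$ for its exceptional divisor and $e'$ for the strict transform of $\A^1\times\infty$. Then $Y=B-e'$, and the fibre of $Y$ over $\infty$ is $e-e'$. For $a\le b\le a+1$, Lemma \ref{lhom} shows that $s'$ induces an equivalence
\[M\bigl(B,\ a(Z\times\P^1)+be+e'\bigr)\simeq M(\A^1,a[0]).\]
Take $b=r+1$, and $a=r'$ or $a=r$. Since $e'$ does not meet $Z\times\P^1$, we get $C(\sY,Z\times\P^1)\simeq C(\A^1,0)$. Finally, $s'$ is an isomorphism on the fibres over $0$ and $1$.
\end{proof}

\subsection{Supports}
Fix $r>1$ and a theory $E$. Put
\[\sE(\sX)=\map(N_r\otimes M(\sX),E),\qquad\sA(X)=\map(M(X),\tilde{\mathsf A}).\]
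Scalar multiplication makes $N_r=\Mt(G_r)$ an $\tilde{\mathsf A}$-module. Using the diagonal $\sX\to X\otimes\sX$, we see that $\sA$ is a sheaf of commutative ring spectra on $X_{\rm Nis}$, and that $\sE$ is a sheaf of $\sA$-modules. There is a multiplicative map $a\mapsto[a]$ from $\sO$ to $\Omega^\infty\sA$, with $[0]=0$. We abbreviate the localisation at $[a]$ to $[1/a]$. Quotients by elements $[a]$ mean iterated cofibres.

The map $a\mapsto[a]$ need not be additive. The following lemma is a substitute for additivity.

\begin{lemma}\label{lnull}
For $a,b\in\sO(X)$, we have $\bigl(\sA(X)/([a],[b])\bigr)[1/(a+b)]=0$.
\end{lemma}

\begin{proof}
By base change, we may assume that $a,b$ are the coordinates of $X=\A^2$. Consider the same expression for smooth $R$-schemes mapping to $\A^2$. It vanishes whenever $a$ or $b$ divides $a+b$. This holds for the origin, for the exceptional curve of $\Bl_0\A^2$, for the two standard charts of the blow-up, and for their intersection. Conclude by Zariski descent and blow-up excision.
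\end{proof}

By \S\ref{sidem}, we obtain an $\sA$-module $\sA_S$ for each locally closed $S\subset X$. Also, extension of scalars along $\bS[\sO]\to\sA$ attaches to a line bundle $\sL$ an invertible module $\sA(\sL)$, functorially for all $\sO$-linear maps. Put
\[\sE(\sL)=\sE\otimes_\sA\sA(\sL),\qquad\sE(\sL)\langle S\rangle=\sE(\sL)\otimes_\sA\sA_S.\]
The equivalence of Proposition \ref{pG} is $\Gm$-equivariant. So Zariski descent gives
\begin{equation}\label{etw}
\Gamma(X,\sE(\sL))\simeq\map(N_r(\sX,\sL^{-1}),E).
\end{equation}

\subsection{Excision}

\begin{lemma}\label{ldil}
Let $\sZ$ be an affine pair and $f\in\sO(Z)$. The endomorphism $y\mapsto fy$ of $\sZ\otimes\A^1$ induces an automorphism of $\Gamma(Z\times\A^1,\sE\langle Z_f\times0\rangle)$.
\end{lemma}

\begin{proof}
The cofibre of the induced map is $[y]$-power torsion, so we may work modulo $[y]$. Put $K(\sZ)=\sE(\sZ\otimes\A^1)/[y]$. Let $\beta_f$ be the composite
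\[K(\sZ)\to\sE(\sZ\otimes\A^1)/[fy]\to K(\sZ)\]
of the pull-back and the projection. The projection becomes an equivalence when $[f]$ is inverted. So we must show that $\beta_f$ is invertible on $K(\sZ)[1/f]$.

Suppose first that $\sZ=\A^1$ and that $f=u$ is its coordinate. Our endomorphism is then the restriction of $\Bl_0\A^2\to\A^2$ to one standard chart. The functor $(\sE/[y])[1/u]$ vanishes on the origin, on the exceptional curve, on the other chart, and on the intersection of the charts. The assertion follows from blow-up excision and Zariski descent.

In general we have $K(\sZ)=\map(\sK\otimes M(\sZ),E)$, where $\sK$ is the fibre of the endomorphism $(t,y)\mapsto(yt,y)$ of $N_r\otimes\mathsf A$. Let
\[\Lambda=\pi_0\map(\sK\otimes M(\A^1_u),\sK)\]
be the ring of endomorphisms of $\sK$ parametrised by $u$; its product uses the diagonal of $\A^1$. The function $f$ makes $\pi_*K(\sZ)$ a right $\Lambda$-module. The operators $[f]$ and $\beta_f$ are given by commuting elements $\alpha,\beta\in\Lambda$. Explicitly, $\alpha$ is induced by $(t,y)\mapsto(ut,y)$. The element $\beta$ is induced by $(t,y)\mapsto(t,uy)$ on the source, and by $(t,y)\mapsto(ut,uy)$ on the target, of the map defining $\sK$.

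Apply the first case to the theory $E=\sK$. It says that right multiplication by $\beta$ is bijective on the colimit of $\Lambda$ under right multiplication by $\alpha$. Surjectivity gives $\gamma\beta=\alpha^n$ for some $\gamma$ and $n$. Then $(\beta\gamma-\alpha^n)\beta=0$, so injectivity gives $\beta\gamma\alpha^m=\alpha^{n+m}$ for some $m$. These two identities show that $\beta$ is bijective on any right $\Lambda$-module once $\alpha$ is inverted.
\end{proof}

\begin{prop}\label{pexc}
Let $g:(Y,g^*D')\to(X',D')$ be a morphism under which the components of $D'$ pull back to smooth divisors crossing normally. Let $Z$ be a smooth scheme, embedded as a closed subscheme of codimension $c$ in both $Y$ and $X'$, compatibly with $g$ and transversally to the strata of the moduli. Suppose that $g$ is \'etale along an open subset $Z_0\subset Z$. Then, for every line bundle $\sL$ on $X'$,
\[g^*:\Gamma(X',\sE(\sL)\langle Z_0\rangle)\xrightarrow{\ \sim\ }\Gamma(Y,\sE(g^*\sL)\langle Z_0\rangle).\]
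\end{prop}

\begin{proof}
The map is defined because $Z_0$ is open in $g^{-1}(Z_0)$. Both sheaves are supported on $Z$, so it suffices to compare their stalks on $Z_{\rm Nis}$. Let $A$ be the corresponding henselian local ring. We may assume that $\sL$ is trivial and, by Mayer--Vietoris, that $Z_0$ is given by $f\ne0$ for some $f\in A$.

Local equations of the components of $D'$ make $X'$, $Y$ and $Z$ smooth over some $\A^k$, from which the moduli are pulled back. All homomorphisms below are over $\A^k$. The henselian local rings of $X'$ and $Y$ are both isomorphic, as algebras augmented to $A$, to the henselisation $A\{y\}$ of $A[y_1,\dots,y_c]$ at the closed point of the zero section. Let $I=(y)$.

Call an augmented endomorphism of $A\{y\}$ \emph{admissible} if its determinant on $I/I^2$ is invertible in $A[1/f]$. Then $g$ becomes an admissible endomorphism. Admissible endomorphisms act on the stalk $\Phi$ of $\sE\langle y=0,\ f\ne0\rangle$, and we must show that they act invertibly. For the $A$-linear endomorphisms $h_n:y\mapsto f^ny$, this follows from Lemma \ref{ldil}, applied to one variable at a time.

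We claim that for each admissible $g$ there is an admissible $g'$ with $g'g=h_n$ for some $n$. Applying the claim to $g$ and then to $g'$, we see that $g'$, and hence $g$, acts invertibly on $\Phi$.

The claim is a form of Tougeron's implicit function theorem. Choose \'etale coordinates $x=(x_1,\dots,x_d)$ of $Z$ over $\A^k$, and $d+c$ variables $w=(\xi,\eta)$. Let $e:A\{y\}\to A\{w\}$ be the augmented homomorphism with $e(x)=x+\xi$ and $e(y)=\eta$. Put
\[\Psi(w)=(eg(x)-x,\ eg(y)).\]
Then $\Psi(0)=0$. The linear part $J$ of $\Psi$ is block triangular, and its determinant is the determinant $\delta$ of $g$ on $I/I^2$. If $J^*$ is the adjugate matrix, we have
\[\Psi(\delta u)=\delta Ju+\delta^2\Theta(u)=\delta J\bigl(u+J^*\Theta(u)\bigr),\]
where the entries of $\Theta$ lie in $(u)^2$.

Write $f^n=a\delta^2$ with $a\in A$, and put $b=(0,ay)$. The substitution $u\mapsto u+J^*\Theta(u)$ is an automorphism of $A\{u\}$. So we can solve $u+J^*\Theta(u)=J^*b$ with entries in $I$, and then $\Psi(\delta u)=(0,f^ny)$. Let $g'$ be $e$ followed by the substitution $w\mapsto\delta u$. Then $g'g=h_n$, since the two agree on the \'etale coordinates $(x,y)$. Taking determinants shows that $g'$ is admissible.
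\end{proof}

\subsection{Proof of Theorem \ref{tgen} (1)}
Lower the multiplicities of $D$ one at a time, in steps of size $\le1$. By Proposition \ref{ppur}, it suffices to prove that $N_r(\sX,\sL^{-1})\in\sT$ for every projective pair $\sX$, every line bundle $\sL$ and every $r>1$. This object is compact. By Neeman's theorem, it is enough to show that it lies in the localising subcategory generated by $\sT$. So let $E$ be a theory with $\map(\sT,E)=0$. In view of \eqref{etw}, we must show that $\Gamma(X,\sE(\sL))=0$. We may assume that $X$ is connected.

\emph{Step 1: a toric embedding.}
Write $\sL$ and the $\sO(D_i)$, $1\le i\le k$, as differences of very ample line bundles. This embeds $X$ in a product $B=\prod_j\P^{n_j}$, in such a way that these bundles are the restrictions of bundles $\sL'$ and $\sL_i$ of the form $\sO(d_1,d_2,\dots)$. Let $X'$ be the fibre product over $B$ of the $\P(\sL_i\oplus\sO)$. Put $D'=\sum r_iD'_i$, where $D_i'$ is the zero section in the $i$-th factor. Then $\sX'=(X',D')$ is a projective toric pair. The canonical sections of the $\sO(D_i)$ embed $X$ in the open subset $\bigoplus\sL_i$ of $X'$, and $D_i'|_X=D_i$.

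By Proposition \ref{ptoric} and \eqref{etw}, $\Gamma(X',\sE(\sL''))=0$ for every toric line bundle $\sL''$. Let $\sH$ be an ample one. If $s$ is a section of $\sH^d$, then
\[\sE(\sL')\langle X'_s\rangle=\varinjlim_n\sE(\sL'\otimes\sH^{nd}),\]
so its spectrum of global sections vanishes. Every open subset of $X'$ is a finite union of such $X'_s$. Therefore
\begin{equation}\label{evan}
\Gamma(X',\sE(\sL')\langle S\rangle)=0\quad\text{for every locally closed }S\subset X'.
\end{equation}

\emph{Step 2: neighbourhoods with a retraction.}
The group $\prod_j\GL_{n_j+1}\times\Gm^k$ acts on $X'$ and on $\sL'$. It preserves each $D_i'$, and its Lie algebra spans the tangent spaces of the strata of $D'$ in $\bigoplus\sL_i$. Since $X$ is transversal to these strata, the Lie algebra generates the normal bundle of $X$.

Let $c$ be the codimension of $X$. Given elements $\xi_1,\dots,\xi_c$ of the standard basis of the Lie algebra, let $X_\xi\subset X$ be the open subset where they form a basis of the normal bundle. These finitely many open subsets cover $X$. Let $U\subset\A^c$ be the open subset where $1+\sum y_j\xi_j$ is invertible. Put
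\[g:Y=X\times U\to X',\qquad g(x,y)=\Bigl(1+\sum y_j\xi_j\Bigr)x.\]
Then $g^*D'_i=D_i\times U$, the bundle $g^*\sL'$ is the pull-back of $\sL$, and $g$ is \'etale along $X_\xi\times0$. By Proposition \ref{pexc} and \eqref{evan},
\[\Gamma(Y,\sE(\sL)\langle X_0\times0\rangle)=0\quad\text{for every open }X_0\subset X_\xi.\]

\emph{Step 3: conclusion.}
The modules $\sA_{X_0\times0}$ and $\sA_{X_0\times U}$ agree modulo $[y_1],\dots,[y_c]$. So the middle term vanishes in the following diagram, which is induced by the projection $Y\to X$ and by the zero section:
\begin{align*}
\Gamma(X,\sE(\sL)\langle X_0\rangle)&\to\Gamma(Y,\sE(\sL)\langle X_0\times U\rangle)/([y_1],\dots,[y_c])\\
&\to\Gamma(X,\sE(\sL)\langle X_0\rangle)/([0],\dots,[0]).
\end{align*}
The composite is a split monomorphism, because $[0]=0$. Hence the first term vanishes. Mayer--Vietoris for the algebras $\sA_{X_\xi}$ now gives $\Gamma(X,\sE(\sL))=0$.\qed

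\subsection{Proof of Corollary \ref{ctame}}
The presheaf $HG_r$ is a retract of $HR\wedge HG_r$. So the hypothesis gives
\[\map(\bO_r\otimes M(\sY),E)=\map(HG_r,E(-\otimes\sY))=0\]
for every pair $\sY$ and every $r>1$. By Theorem \ref{tgen} (2), $E$ kills all the $N_r\otimes M(\sY)$. By Zariski descent, it kills all the $N_r(\sY,\sL)$. Conclude by Proposition \ref{ppur}. The last assertion holds because Eilenberg--Mac Lane spectra are $K(n)$-acyclic.\qed

\appendix
\section{Homotopical toolbox}

\subsection{Fractions}\label{sfrac}
Let $\mathcal W$ be a class of morphisms of an ordinary category, admitting a calculus of right fractions. Then the $\infty$-categorical localisation at $\mathcal W$ is the usual category of fractions \cite[\S7]{DK}. Consequently, for a presheaf of spaces $F$, the presheaf
\[F^+(Y)=\varinjlim_{(Y'\to Y)\in\mathcal W}F(Y')\]
is the universal presheaf under $F$ which inverts $\mathcal W$. Indeed, this holds for representable $F$, and both constructions commute with colimits.

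A \emph{monomial blow-up} of a pair is a composite of blow-ups along intersections of two components of the modulus. An ideal generated by monomials in the boundary equations becomes invertible after a monomial blow-up \cite{Go}. Such ideals are stable under pull-back by morphisms of pairs, since our schemes are normal. Moreover, monomial blow-ups are monomorphisms of pairs. So they admit a calculus of right fractions, as in \cite[Proposition 1.9.2]{KMSY1}. We deduce:

\begin{lemma}\label{lfrac}
Let $F\subset F'$ be presheaves of sets on pairs. If every section of $F'$ lies in $F$ after a monomial blow-up, then $M(F)\simeq M(F')$.\qed
\end{lemma}

\subsection{Idempotent algebras}\label{sidem}
The idempotent algebras in a stable presentably symmetric monoidal $\infty$-category form a distributive lattice, with meet $B\otimes B'$ and join $B\times_{B\otimes B'}B'$ (see \cite{BF}). On the other hand, by Joyal's presentation, the lattice of quasi-compact open subsets of an affine scheme is generated by the $D(a)$, subject to
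\[D(0)=0,\quad D(1)=1,\quad D(ab)=D(a)\wedge D(b),\quad D(a+b)\le D(a)\vee D(b).\]
The algebras $\sA[1/a]$ satisfy these relations; the last one is Lemma \ref{lnull}. So there is a unique lattice homomorphism $U\mapsto\sA_U$ with $\sA_{D(a)}=\sA[1/a]$. By uniqueness, it glues over non-affine $X$ and commutes with pull-back.

For $S=U-U'$, with $U'\subset U$ open, put $\sA_S=\fib(\sA_U\to\sA_{U'})$. The formula for joins shows that $\sA_S$ depends only on $S$. It is supported on the closure of $S$, and it maps to $\sA_{S'}$ when $S'$ is open in $S$. If $S=\{y_1=\dots=y_c=0,\ f\ne0\}$, then
\[\sA_S=\sA[1/f]\otimes\bigotimes_j\fib(\sA\to\sA[1/y_j]).\]

\subsection{Stable $K$-theory}
Let $A$ be a commutative ring and $J$ an $A$-module. Let $\sP$ be the groupoid of finite projective $A$-modules, an $E_\infty$-monoid under direct sum.

\begin{lemma}\label{lDM}
There is an equivalence, natural in $(A,J)$,
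\[\THH(A)\otimes_AJ\simeq\Bigl(\varinjlim_{P\in\sP}H(\End(P)\otimes_AJ)\Bigr)\wedge_{\bS[\sP]}\bS.\]
\end{lemma}

\begin{proof}
By the theorem of Dundas and McCarthy \cite{DM}, the left hand side is
\[\varinjlim_n\Sigma^{-n-1}\bigl(K(A\oplus J[n])/K(A)\bigr).\]
Let $\sP_n$ be the $E_\infty$-monoid of finite projective modules over the simplicial ring $A\oplus J[n]$. It retracts onto $\sP$, and the fibre over $P$ is $K(\End(P)\otimes J,n+1)$. So the cofibre of $\bS[\sP]\to\bS[\sP_n]$ is
\[C_n=\varinjlim_{P\in\sP}\Sigma^\infty K(\End(P)\otimes J,n+1).\]

The group completion of $\sP$ is $\bS\wedge_{\bS[\sP]}\mathbb L_{\bS[\sP]}$, where $\mathbb L$ is the cotangent complex of $E_\infty$-rings. Indeed, both corepresent maps of $E_\infty$-monoids $\sP\to\Omega^\infty(-)$. The same holds for $\sP_n$. Hence
\[K(A\oplus J[n])/K(A)\simeq\bS\wedge_{\bS[\sP_n]}\mathbb L_{\bS[\sP_n]/\bS[\sP]}.\]
Since $C_n$ is $(n+1)$-connective, the natural map from $\bS\wedge_{\bS[\sP]}C_n$ to this spectrum has $(2n+2)$-connective fibre \cite[Theorem 7.4.3.12]{HA}. Desuspend $n+1$ times and pass to the colimit.
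\end{proof}

\begin{thebibliography}{KMSY3}
\bibitem[AHI]{AHI} T. Annala, M. Hoyois, R. Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic $K$-theory}, J. Amer. Math. Soc. 38 (2025).
\bibitem[AI]{AI} T. Annala, R. Iwasa, \emph{Motivic spectra and universality of $K$-theory}, arXiv:2204.03434.
\bibitem[BF]{BF} P. Balmer, G. Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. London Math. Soc. 102 (2011).
\bibitem[BM]{BM} E. Bierstone, P. Milman, \emph{Functoriality in resolution of singularities}, Publ. RIMS 44 (2008).
\bibitem[BLP\O]{BLPO} F. Binda, T. Lundemo, D. Park, P. A. \O stv\ae r, \emph{A Hochschild--Kostant--Rosenberg theorem and residue sequences for logarithmic Hochschild homology}, arXiv:2209.14182.
\bibitem[BP\O]{BPO} F. Binda, D. Park, P. A. \O stv\ae r, \emph{Logarithmic motivic homotopy theory}, arXiv:2303.02729.
\bibitem[BE]{BE} S. Bloch, H. Esnault, \emph{The additive dilogarithm}, Doc. Math., Extra Vol. Kato (2003).
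\bibitem[CHWW]{CHWW} G. Corti\~nas, C. Haesemeyer, M. Walker, C. Weibel, \emph{Bass' $NK$ groups and cdh-fibrant Hochschild homology}, Invent. Math. 181 (2010).
\bibitem[DM]{DM} B. Dundas, R. McCarthy, \emph{Stable $K$-theory and topological Hochschild homology}, Ann. of Math. 140 (1994).
\bibitem[DK]{DK} W. Dwyer, D. Kan, \emph{Calculating simplicial localizations}, J. Pure Appl. Algebra 18 (1980).
\bibitem[Go]{Go} R. Goward, \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. 357 (2005).
\bibitem[KMSY1]{KMSY1} B. Kahn, H. Miyazaki, S. Saito, T. Yamazaki, \emph{Motives with modulus, I: Modulus sheaves with transfers for non-proper modulus pairs}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021).
\bibitem[KMSY3]{KMSY3} B. Kahn, H. Miyazaki, S. Saito, T. Yamazaki, \emph{Motives with modulus, III: The categories of motives}, Ann. $K$-Theory 7 (2022).
\bibitem[KeM]{KeM} S. Kelly, H. Miyazaki, \emph{Hodge cohomology with a ramification filtration, I and II}, 2023.
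\bibitem[Ko]{Ko} J. Koizumi, \emph{Blow-up invariance of cohomology theories with modulus}, Adv. Math. (2024).
\bibitem[KoM]{KoM} J. Koizumi, H. Miyazaki, \emph{A motivic construction of the de Rham--Witt complex}, J. Pure Appl. Algebra 228 (2024).
\bibitem[KMS]{KMS} J. Koizumi, H. Miyazaki, S. Saito, \emph{Motivic homotopy theory with ramification filtrations}, arXiv:2504.02223.
\bibitem[Lu]{HA} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem[Ma1]{Ma1} K. Matsumoto, \emph{Gysin triangles in the category of motifs with modulus}, J. Inst. Math. Jussieu 22 (2023).
\bibitem[Ma2]{Ma2} K. Matsumoto, \emph{Voevodsky motives and motives with modulus with finite coefficients in characteristic zero}, arXiv:2609.36714.
\bibitem[RG]{RG} M. Raynaud, L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).
\bibitem[Ro]{Ro} J. Rognes, \emph{Topological logarithmic structures}, Geom. Topol. Monogr. 16 (2009).
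\bibitem[RSS]{RSS} J. Rognes, S. Sagave, C. Schlichtkrull, \emph{Localization sequences for logarithmic topological Hochschild homology}, Math. Ann. 363 (2015).
\bibitem[R\"u]{Ru} K. R\"ulling, \emph{The generalized de Rham--Witt complex over a field is a complex of zero-cycles}, J. Algebraic Geom. 16 (2007).
\bibitem[Vo]{Vo} T. Vorst, \emph{Localization of the $K$-theory of polynomial extensions}, Math. Ann. 244 (1979).
\end{thebibliography}

\end{document}
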